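\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cHd}{\mathcal{H}^2}
\DeclareMathOperator{\Ai}{Ai}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Localization for a Bloch-Torrey operator]{Localization for a Bloch-Torrey operator on the half-plane by a change of inner product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

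\begin{abstract}
Averseng, Frantz, H\'erau and Raymond proved that the low-energy eigenfunctions of the Dirichlet operator $-h^2\Delta+i(V(x)+\alpha(x)y)$ on the half-plane $y>0$ concentrate at the scale $O(h^{1/2})$ around the minimum of $V$. Their proof uses pseudodifferential operators with operator-valued symbols. We obtain the same Agmon estimate, under weaker assumptions, by an integration by parts. The new ingredient is an explicit perturbation of the $L^2(\R_+)$ inner product, of rank at most two, which puts the first eigenvalue of the complex Airy operator on the boundary of its numerical range.
\end{abstract}

\maketitle

\section{Motivation and question}

\subsection{Main motivation}
The Bloch-Torrey operator $-h^2\Delta+ix_1$ governs the magnetization of spins diffusing in a magnetic field gradient \cite{Torrey}. On a planar domain, its low-energy eigenfunctions are expected to concentrate, as $h\to0$, at the boundary point where $x_1$ is smallest. Straightening the boundary there, dropping some curvature terms and rescaling the normal variable leads to the model operator of \cite{AFHR},
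\begin{equation}\label{eq:L}
\mathscr{L}_h:=h^{2/3}\big(D_y^2+i\alpha(x)y\big)+(hD_x)^2+iV(x),\qquad (x,y)\in\R\times\R_+,
\end{equation}
where $D=-i\partial$, $\alpha>0$, and $V\geq0$ has a single well at $x=0$. This note is about the decay in $x$ of its eigenfunctions.

\subsection{Known results}
On domains, the bottom of the spectrum was studied by Almog \cite{Almog} and Almog and Henry \cite{AH}, and quasimodes were constructed by Grebenkov and Helffer \cite{GH}. H\'erau, Krej\v{c}i\v{r}\'{\i}k and Raymond \cite{HKR} obtained eigenvalue asymptotics by a complex dilation, which does not yield the tangential decay of the original eigenfunctions.

For the model \eqref{eq:L}, decay at the optimal scale $O(h^{1/2})$ is the main theorem of Averseng, Frantz, H\'erau and Raymond \cite[Theorem 2.3]{AFHR}. Theirs is the only earlier proof that we know of. It splits functions along the first Riesz projection of the complex Airy operator $D_y^2+i\alpha(x)y$. The range of the projection is handled by a one-dimensional Agmon estimate, as in \cite{AFHR1D}. The kernel is handled by a parametrix, which requires resolvent bounds, estimates for all derivatives of an operator-valued symbol, and the composition and Calder\'on-Vaillancourt theorems for such symbols.

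\subsection{The obstruction to a direct argument}
Agmon's method \cite{Agmon} consists in pairing the eigenvalue equation with $e^{2\Phi/h}\psi$. For $\mathscr{L}_h$, this only reaches the scale $O(h^{1/3})$. The reason, identified in \cite[Appendix D]{AFHR}, is that the first eigenvalue of the complex Airy operator is an interior point of its numerical range, so that an error of order $h^{2/3}$ appears where only $O(h)$ is allowed. Since the numerical range depends on the inner product, we ask:
\begin{center}
{\bf Q:} {\em Is there an inner product in which Agmon's method gives the optimal scale?}
\end{center}

\section{About the main result and its proof}

\subsection{Statement of the main result}
We consider $\mathscr{L}_h$ on the domain
$$\cHd:=\big\{\psi\in H^2(\R\times\R_+)\cap H^1_0(\R\times\R_+)\mid y\psi\in L^2(\R\times\R_+)\big\}.$$

\begin{assumption}[Assumptions on $V$]\label{ass:V}
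The function $V:\R\to\R$ is continuous, and there are $c_V,C_V>0$ such that $c_V\min(x^2,1)\leq V(x)\leq C_V\min(x^2,1)$ for all $x\in\R$.
\end{assumption}

\begin{assumption}[Assumptions on $\alpha$]\label{ass:alpha}
The function $\alpha:\R\to\R$ is $C^1$, both $\alpha$ and $\alpha'$ are bounded, and $\inf\alpha>0$.
\end{assumption}

Let $0>z_1>z_2>\dots$ be the zeros of the Airy function $\Ai$. For $\mu\in(0,1)$, put
$$\lambda_{1,\alpha}(x):=\alpha(x)^{2/3}|z_1|e^{i\pi/3},\qquad
\phi_\mu(x):=\frac{1-\mu}{\sqrt2}\left|\int_0^x\sqrt{V(s)}\,ds\right|.$$

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:V} and \ref{ass:alpha} hold, and fix $R>0$ and $\mu\in(0,1)$. There are $C,h_0>0$ with the following property. If $h\in(0,h_0)$, $\lambda\in D(\lambda_{1,\alpha}(0)h^{2/3},Rh)$, and $\psi\in\cHd$ solves $(\mathscr{L}_h-\lambda)\psi=0$, then
$$\|e^{\phi_\mu/h}\psi\|_{L^2(\R\times\R_+)}\leq C\|\psi\|_{L^2(\R\times\R_+)}.$$
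\end{theorem}

\begin{remark}
~
\begin{enumerate}[(i)]
\item Theorem \ref{thm:main} contains \cite[Theorem 2.3]{AFHR}. There, $V$ is smooth, bounded, non-negative and vanishes only at $0$, with $V''(0)>0$ and $\liminf_{|x|\to\infty}V>0$. This implies Assumption \ref{ass:V} by Taylor's formula and compactness. Assumption \ref{ass:alpha} is part of the hypotheses made there on $\alpha$.
\item Two further hypotheses of \cite{AFHR} are not needed here, namely $\alpha'(0)=0$ and $(\inf\alpha)^{2/3}|z_2|>(\sup\alpha)^{2/3}|z_1|$. A way to remove the second one, using more Riesz projections, is indicated in \cite[Remark 2.5]{AFHR}.
\item Our argument uses the numerical inequality $|z_2|>\sqrt3\,|z_1|$. The parametrix method does not depend on it, and may therefore be better suited to other transverse operators.
\end{enumerate}
\end{remark}

\subsection{Sketch of the proof}
Fix $x$, let $B:=D_y^2+i\alpha(x)y-\lambda_{1,\alpha}(x)$, and let $u$ be a unit vector with $Bu=0$. The real part of $e^{-i\pi/4}B$ is a shifted self-adjoint Airy operator. It is not non-negative, but a comparison of its first two eigenvalues shows that its quadratic form is non-negative on the \emph{orthogonal} complement of $u$. Now write $f^\perp$ for the component of $f$ orthogonal to $u$, and set
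$$Mf:=f^\perp+\langle f,\overline u\rangle\,\overline u.$$
Since $B$ kills $u$ and its range is orthogonal to $\overline u$, we have
$$\langle Bf,Mf\rangle=\langle Bf^\perp,f^\perp\rangle.$$
Thus $e^{-i\pi/4}B$ is accretive for the inner product defined by $M$. We then pair the eigenvalue equation with $e^{2\Phi/h}M\psi$. The dependence of $M$ on $x$ costs only $O(h)$.

Adapting the inner product to a non-normal operator is an old idea, which goes back to Lyapunov and underlies hypocoercivity \cite{Villani}. The eigenvalue comparison is a case of Ky Fan's principle \cite{Fan}. The rotation by $e^{-i\pi/4}$, the use of the adjoint eigenfunction $\overline u$ and the reduction to an elliptic estimate are taken from \cite{AFHR1D,AFHR}. Our contribution is the positivity on $\{u\}^\perp$ and the resulting multiplier $M$.

\subsection{Organization of the paper}
In Section \ref{sec:reduction}, we derive Theorem \ref{thm:main} from an elliptic estimate and construct $M$. The elliptic estimate is proved in Section \ref{sec:proof}.

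\subsection{Notation and classical facts}
Inner products are linear in the first argument. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ in $L^2(\R\times\R_+)$, and add the subscript $\R_+$ in $L^2(\R_+)$. The open disk of center $z$ and radius $r$ is $D(z,r)$. For $z\in\mathbb{C}$, let
$$\ell(z):=\Re z+\Im z=\sqrt2\,\Re(e^{-i\pi/4}z),\qquad\text{so that}\quad|\ell(z)|\leq\sqrt2\,|z|.$$
For $x\in\R$, the operator $\mathscr{A}_\alpha(x):=D_y^2+i\alpha(x)y$ acts on
$$\mathrm{D}:=\{f\in H^2(\R_+)\cap H^1_0(\R_+)\mid yf\in L^2(\R_+)\}.$$
We use three classical facts about the Airy function; see \cite[\S10.4 and Table 10.13]{AS} for the first and the third.
\begin{enumerate}
\item[(A1)] $\Ai$ is entire and $\Ai''(z)=z\Ai(z)$. Both $\Ai$ and $\Ai'$ decay exponentially as $|z|\to\infty$ in the sector $|\arg z|\leq\pi/4$.
\item[(A2)] The self-adjoint Dirichlet operator $D_y^2+y$ on $\R_+$ has compact resolvent. Its eigenvalues are the numbers $|z_n|$, and they are simple, with eigenfunctions $\Ai(y+z_n)$.
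\item[(A3)] $|z_1|=2.3381\ldots$ and $|z_2|=4.0879\ldots$
\end{enumerate}
Since $\sqrt3<1.74$ and $1.74\times2.34=4.0716$, (A3) gives
\begin{equation}\label{eq:gap}
|z_2|>\sqrt3\,|z_1|.
\end{equation}

\section{Reduction to an elliptic estimate}\label{sec:reduction}

\subsection{The weighted elliptic estimate}
The next statement is a version of \cite[Proposition 3.2]{AFHR} in which the weight is only Lipschitz.

\begin{proposition}[Elliptic estimate]\label{prop:ellip}
Given $R>0$ and $\mu\in(0,1)$, there are $C,L,h_0>0$ such that
$$\|e^{\Phi/h}\psi\|\leq C\Big(h^{-1}\|e^{\Phi/h}(\mathscr{L}_h-\lambda)\psi\|+\|\mathbf{1}_{\{|x|\leq Lh^{1/2}\}}e^{\Phi/h}\psi\|\Big)$$
whenever $h\in(0,h_0)$, $\lambda\in D(\lambda_{1,\alpha}(0)h^{2/3},Rh)$, $\psi\in\cHd$, and $\Phi:\R\to\R$ is a bounded Lipschitz function with $2\Phi'^2\leq(1-\mu)V$ almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} using Proposition \ref{prop:ellip}]
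For $n\in\mathbb{N}$, the function $\Phi_n:=\min(\phi_\mu,n)$ is bounded and Lipschitz, and $2\Phi_n'^2\leq(1-\mu)^2V\leq(1-\mu)V$ almost everywhere. Moreover, $\Phi_n(x)\leq\phi_\mu(x)\leq\sqrt{C_V}\,x^2$. Proposition \ref{prop:ellip} therefore gives
$$\|e^{\Phi_n/h}\psi\|\leq Ce^{\sqrt{C_V}L^2}\|\psi\|,$$
and we let $n\to\infty$ by monotone convergence.
\end{proof}

\subsection{The multiplier \texorpdfstring{$M$}{M} and its properties}
Let $u(y):=c_0\Ai(e^{i\pi/6}y+z_1)$, where $c_0>0$ is chosen so that $\|u\|_{\R_+}=1$. By (A1), $u$ and $u'$ decay exponentially, $u\in\mathrm{D}$, and $(D_y^2+iy)u=|z_1|e^{i\pi/3}u$. For $x\in\R$, the rescaled function
$$u_x(y):=\alpha(x)^{1/6}u\big(\alpha(x)^{1/3}y\big)$$
thus satisfies $u_x\in\mathrm{D}$, $\|u_x\|_{\R_+}=1$ and $\mathscr{A}_\alpha(x)u_x=\lambda_{1,\alpha}(x)u_x$.

\begin{lemma}[Positivity on the orthogonal complement]\label{lem:perp}
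If $x\in\R$ and $f\in\mathrm{D}\setminus\{0\}$ is orthogonal to $u_x$, then
$$\ell\Big(\big\langle(\mathscr{A}_\alpha(x)-\lambda_{1,\alpha}(x))f,f\big\rangle_{\R_+}\Big)>0.$$
\end{lemma}

\begin{proof}
We may assume that $\|f\|_{\R_+}=1$. For $g\in\mathrm{D}$, put
$$q(g):=\ell\big(\langle\mathscr{A}_\alpha(x)g,g\rangle_{\R_+}\big)=\int_0^\infty\big(|g'|^2+\alpha(x)y|g|^2\big)\,dy.$$
This is the quadratic form of the self-adjoint Dirichlet operator $D_y^2+\alpha(x)y$, whose eigenvalues are $E_n=\alpha(x)^{2/3}|z_n|$ by (A2) and scaling. If $e_1$ is its normalized ground state, the spectral theorem gives
$$q(g)\geq E_2\|g\|^2_{\R_+}-(E_2-E_1)|\langle g,e_1\rangle_{\R_+}|^2.$$
We add these inequalities for $g=f$ and $g=u_x$. As $f$ and $u_x$ are orthonormal, we have $|\langle f,e_1\rangle_{\R_+}|^2+|\langle u_x,e_1\rangle_{\R_+}|^2\leq1$. Hence, by \eqref{eq:gap},
$$q(f)+q(u_x)\geq E_1+E_2>(1+\sqrt3)E_1=2\,\ell(\lambda_{1,\alpha}(x)).$$
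But $q(u_x)=\ell(\lambda_{1,\alpha}(x))$ by the eigenvalue equation, so $q(f)>\ell(\lambda_{1,\alpha}(x))$.
\end{proof}

\begin{definition}[The multiplier $M$]
For $x\in\R$ and $f,g\in L^2(\R_+)$, let
$$M(x)f:=f-\langle f,u_x\rangle_{\R_+}u_x+\langle f,\overline{u_x}\rangle_{\R_+}\overline{u_x},$$
and write $\langle f,g\rangle_x:=\langle f,M(x)g\rangle_{\R_+}$ and $\|f\|_x^2:=\langle f,f\rangle_x$.
\end{definition}

The operator $M(x)$ is self-adjoint, so $\langle\cdot,\cdot\rangle_x$ is an inner product by (ii) below.

\begin{proposition}[Properties of $M$]\label{prop:M}
The map $x\mapsto M(x)$ is $C^1$ in operator norm, and there are $b,c>0$ such that, for all $x\in\R$,
\begin{enumerate}[\rm(i)]
\item $\ell\big(\langle\mathscr{A}_\alpha(x)f,f\rangle_x\big)\geq\ell(\lambda_{1,\alpha}(x))\|f\|_x^2$ for all $f\in\mathrm{D}$;
\item $c\|f\|_{\R_+}^2\leq\|f\|_x^2\leq2\|f\|_{\R_+}^2$ for all $f\in L^2(\R_+)$;
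\item $|\langle f,M'(x)g\rangle_{\R_+}|\leq2b\|f\|_x\|g\|_x$ for all $f,g\in L^2(\R_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B:=\mathscr{A}_\alpha(x)-\lambda_{1,\alpha}(x)$, and decompose $f=tu_x+f^\perp$ with $t=\langle f,u_x\rangle_{\R_+}$. Then
\begin{equation}\label{eq:M}
M(x)f=f^\perp+\langle f,\overline{u_x}\rangle_{\R_+}\overline{u_x},\qquad
\|f\|_x^2=\|f^\perp\|_{\R_+}^2+|\langle f,\overline{u_x}\rangle_{\R_+}|^2.
\end{equation}

(i) For $f\in\mathrm{D}$, integrating by parts twice with $f(0)=u_x(0)=0$ gives
\begin{equation}\label{eq:left}
\langle Bf,\overline{u_x}\rangle_{\R_+}=\int_0^\infty(Bf)\,u_x\,dy=\int_0^\infty f\,(Bu_x)\,dy=0.
\end{equation}
Since also $Bf=Bf^\perp$, we find $\langle Bf,f\rangle_x=\langle Bf^\perp,f^\perp\rangle_{\R_+}$, and (i) follows from Lemma \ref{lem:perp}.

(ii) The upper bound is clear from \eqref{eq:M}. The number $\kappa:=|\langle u_x,\overline{u_x}\rangle_{\R_+}|=|\int_0^\infty u^2\,dy|$ does not depend on $x$. It is not zero, since otherwise Lemma \ref{lem:perp} would apply to $f=\overline{u_x}$ and contradict \eqref{eq:left}. Pairing $tu_x=f-f^\perp$ with $\overline{u_x}$, we get
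$$\kappa|t|\leq|\langle f,\overline{u_x}\rangle_{\R_+}|+\|f^\perp\|_{\R_+}\leq\sqrt2\,\|f\|_x.$$
Therefore $\|f\|_{\R_+}^2=|t|^2+\|f^\perp\|_{\R_+}^2\leq(2\kappa^{-2}+1)\|f\|_x^2$.

(iii) With $v(y):=\frac16u(y)+\frac13yu'(y)$, we have
$$\partial_xu_x(y)=\frac{\alpha'(x)}{\alpha(x)}\,\alpha(x)^{1/6}v\big(\alpha(x)^{1/3}y\big).$$
As $v$ decays exponentially, $x\mapsto u_x\in L^2(\R_+)$ is $C^1$ by dominated convergence. Hence $M$ is $C^1$, and the norm of $M'(x)$ is at most $4\|v\|_{\R_+}\sup|\alpha'/\alpha|$. Together with (ii), this gives (iii).
\end{proof}

\section{Proof of the elliptic estimate}\label{sec:proof}

Let $h\in(0,1)$, and let $\lambda$, $\psi$, $\Phi$ be as in Proposition \ref{prop:ellip}. All constants below depend only on $V$, $\alpha$, $R$ and $\mu$. We view $\psi$ as an element of $H^2(\R;L^2(\R_+))$ and write $\psi'=\partial_x\psi$. By the Fubini theorem, $\psi(x)\in\mathrm{D}$ for almost every $x$. We shall bound from below
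$$I:=\ell\Big(\big\langle(\mathscr{L}_h-\lambda)\psi,\,e^{2\Phi/h}M\psi\big\rangle\Big),$$
where $(M\psi)(x):=M(x)\psi(x)$.

\medskip\noindent
\emph{1. The tangential derivative.} The map $x\mapsto e^{2\Phi(x)/h}M(x)$ is bounded and Lipschitz, so $e^{2\Phi/h}M\psi\in H^1(\R;L^2(\R_+))$. An integration by parts in $x$ gives
$$\big\langle(hD_x)^2\psi,e^{2\Phi/h}M\psi\big\rangle
=\int_\R e^{2\Phi/h}\Big[\|h\psi'\|_x^2+2\Phi'\langle h\psi',\psi\rangle_x+h\langle h\psi',M'\psi\rangle_{\R_+}\Big]dx.$$
By the Cauchy-Schwarz inequality for $\langle\cdot,\cdot\rangle_x$ and Proposition \ref{prop:M} (iii), the image of the square bracket under $\ell$ is at least
$$\|h\psi'\|_x^2-2\sqrt2\,\big(|\Phi'|+bh\big)\|h\psi'\|_x\|\psi\|_x\geq-2\big(|\Phi'|+bh\big)^2\|\psi\|_x^2.$$

\medskip\noindent
\emph{2. The other terms.} By Proposition \ref{prop:M} (i), for almost every $x$,
$$\ell\Big(\big\langle(h^{2/3}\mathscr{A}_\alpha(x)+iV-\lambda)\psi,\psi\big\rangle_x\Big)
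\geq\Big(V+\ell\big(h^{2/3}\lambda_{1,\alpha}(x)-\lambda\big)\Big)\|\psi\|_x^2.$$
Combining this with step 1, we obtain
\begin{equation}\label{eq:I}
I\geq\int_\R W\,\|e^{\Phi/h}\psi\|_x^2\,dx,\qquad
W:=V-2\big(|\Phi'|+bh\big)^2+\ell\big(h^{2/3}\lambda_{1,\alpha}(x)-\lambda\big).
\end{equation}

\medskip\noindent
\emph{3. A lower bound for $W$.} Since $2\Phi'^2\leq(1-\mu)V$ and $V$ is bounded,
$$2\big(|\Phi'|+bh\big)^2\leq(1-\mu)V+C_1h.$$
The function $\lambda_{1,\alpha}$ is bounded and Lipschitz, and $\min(|x|,1)\leq\sqrt{V(x)/c_V}$. Hence
$$\big|\ell\big(h^{2/3}\lambda_{1,\alpha}(x)-\lambda\big)\big|\leq C_2h^{2/3}\sqrt V+\sqrt2Rh
\leq\frac\mu2V+\frac{C_2^2}{2\mu}h^{4/3}+\sqrt2Rh.$$
Thus $W\geq\frac\mu2V-Kh$ for some constant $K>0$. Define $L>0$ by $\frac\mu2c_VL^2=K+1$, and let $h_0:=\min(1,L^{-2})$. If $h<h_0$ and $|x|>Lh^{1/2}$, then $\frac\mu2V(x)\geq(K+1)h$ by Assumption~\ref{ass:V}. Therefore, for $h<h_0$,
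\begin{equation}\label{eq:W}
W\geq h-(K+1)h\,\mathbf{1}_{\{|x|\leq Lh^{1/2}\}}\quad\text{almost everywhere}.
\end{equation}

\medskip\noindent
\emph{4. Conclusion.} Let $w:=e^{\Phi/h}\psi$, which is in $L^2(\R\times\R_+)$ because $\Phi$ is bounded. By \eqref{eq:I}, \eqref{eq:W} and Proposition \ref{prop:M} (ii), which also shows that $M(x)$ has norm at most $2$,
$$ch\|w\|^2-2(K+1)h\,\|\mathbf{1}_{\{|x|\leq Lh^{1/2}\}}w\|^2\leq I\leq2\sqrt2\,\|e^{\Phi/h}(\mathscr{L}_h-\lambda)\psi\|\,\|w\|.$$
We may assume $w\neq0$. Bounding one factor $\|\mathbf{1}_{\{|x|\leq Lh^{1/2}\}}w\|$ by $\|w\|$ and dividing by $ch\|w\|$ proves Proposition \ref{prop:ellip}, and with it Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AS}
M.~Abramowitz and I.~A. Stegun, editors.
\emph{Handbook of Mathematical Functions}.
Dover, New York, 1972.

\bibitem{Agmon}
S.~Agmon.
\emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}.
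Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{Almog}
Y.~Almog.
The stability of the normal state of superconductors in the presence of electric currents.
\emph{SIAM J. Math. Anal.}, 40:824--850, 2008.

\bibitem{AH}
Y.~Almog and R.~Henry.
Spectral analysis of a complex Schr\"odinger operator in the semiclassical limit.
\emph{SIAM J. Math. Anal.}, 48:2962--2993, 2016.

\bibitem{AFHR}
M.~Averseng, N.~Frantz, F.~H\'erau, and N.~Raymond.
Localization of the eigenfunctions of a Bloch-Torrey operator on the half-plane.
arXiv:2512.20202, 2025.

\bibitem{AFHR1D}
M.~Averseng, N.~Frantz, F.~H\'erau, and N.~Raymond.
Semiclassical tunneling for some 1D Schr\"odinger operators with complex-valued potentials.
arXiv:2510.04296, 2025.

\bibitem{Fan}
K.~Fan.
On a theorem of Weyl concerning eigenvalues of linear transformations.~I.
\emph{Proc. Nat. Acad. Sci. U.S.A.}, 35:652--655, 1949.

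\bibitem{GH}
D.~S. Grebenkov and B.~Helffer.
On spectral properties of the Bloch-Torrey operator in two dimensions.
\emph{SIAM J. Math. Anal.}, 50:622--676, 2018.

\bibitem{HKR}
F.~H\'erau, D.~Krej\v{c}i\v{r}\'{\i}k, and N.~Raymond.
Semiclassical asymptotics of the Bloch--Torrey operator in two dimensions.
arXiv:2402.08574, 2024.

\bibitem{Torrey}
H.~C. Torrey.
Bloch equations with diffusion terms.
\emph{Phys. Rev.}, 104:563--565, 1956.

\bibitem{Villani}
C.~Villani.
Hypocoercivity.
\emph{Mem. Amer. Math. Soc.}, 202(950), 2009.

\end{thebibliography}

\end{document}
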